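\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheoremstyle{it}{2mm}{2mm}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{rm}{2mm}{2mm}{}{}{\scshape}{.}{ }{}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{rm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\E}[1]{\mathrm{e}^{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\mathsf{T}}
\renewcommand{\vec}[1]{\bm{#1}}

\begin{document}

\title{\bf Freely floating bodies of arbitrary shape\\ trapping time-harmonic water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small time-harmonic oscillations of water of finite or infinite depth
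together with $N\ge1$ rigid bodies floating freely in it. Let the frequency, the
shapes and mass distributions of $N-1$ bodies, and the real amplitudes of all $6N$
rigid-body motions be prescribed. It is proved that the last body can be chosen, in
the form of a thin ring surrounding the others, so that the structure traps a mode
with exactly these amplitudes. The only restriction is a necessary one, and it
concerns bodies that can rotate without pushing the water. In particular, every
vector in $\RR^{6N}$ describes the motion of some trapping structure. This was known
for bodies that are motionless or heave in phase in deep water.
\end{abstract}

\section{Introduction}

This paper is concerned with free oscillations of the mechanical system formed by
horizontally unbounded water and $N\ge1$ rigid bodies that float in it under gravity
alone. The water is inviscid and incompressible, its motion is irrotational, its
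depth is constant or infinite, and surface tension is ignored. All amplitudes are
small, and so the linear model of John \cite{John1} applies. As a rule, oscillating
bodies lose energy by radiating waves; a time-harmonic motion of finite energy that
radiates none is called a trapped mode. We ask which bodies, and which of their
motions, can take part in such a mode.

For fixed obstacles, the first example was found by M.~McIver \cite{M}. She began
with a singular potential radiating no waves and took its streamlines as the
boundaries of bodies. P.~McIver and M.~McIver \cite{MM97} obtained axisymmetric
examples from a ring source of a special radius, and McIver and Newman \cite{MN}
traced stream surfaces to obtain non-axisymmetric ones. This inverse procedure and
the known uniqueness theorems are presented in \cite{LWW}.

Trapping by bodies free to move was discovered by McIver and McIver
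\cite{MM06,MM07}. Further two-dimensional and axisymmetric examples, resting partly on
computations, are due to Porter and Evans \cite{PE1,PE2} and to Fitzgerald and McIver
\cite{FM}; the two-dimensional one in \cite{PE2} combines heave and sway. Kuznetsov
\cite{K10} and Kuznetsov and Motygin \cite{KM1} gave rigorous constructions of
motionless bodies for which all the equations of motion and the conditions of stable
equilibrium hold. Conditions that exclude trapping are found in
\cite{John2,KM,KM1,K15,K20}, and bodies in a channel are treated in \cite{NV}.

The closest result to ours, and the most general one we know for open water in three
dimensions, is Theorem~4.12 of Kuznetsov and Motygin \cite{KM2}. For every $N\ge2$ and
every frequency it provides $N$ bodies in deep water which trap a mode while heaving
with prescribed small non-negative amplitudes. The smallness is only a matter of
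normalisation, since the problem is linear. The essential restrictions are that five
of the six amplitudes of each body vanish, that the bodies have a common axis of
symmetry, and that their shapes are dictated by the potential.

Our aim is to remove these restrictions. We prescribe all $6N$ real amplitudes, and
also all the bodies but one, and prove that the remaining body can be chosen so that
the structure traps a mode with these amplitudes (Theorem~\ref{main}). The depth and
the frequency are arbitrary. If one of the given bodies can rotate without pushing
the water, its amplitudes must satisfy an obvious linear relation; the theorem shows
that there is no other obstruction. The added body is a single ring whose draught and
volume are as small as we please.

The method is semi-inverse: a boundary value problem is solved near the given bodies,
and only the ring is found as a stream surface. From the papers cited above we take
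the use of stream surfaces, the ring sources that radiate no waves \cite{MM97}, and
the observation that a line of horizontal dipoles on the free surface is enclosed by
streamlines, which is proved in \cite{KM1} for a uniform circular line. We extend this
observation to arbitrary curves, variable strength and moving bodies. The forces on
the given bodies are adjusted by means of an approximation theorem of Runge's type,
proved by duality and unique continuation in the manner of Lax \cite{Lax}. The idea of
cancelling the waves of one body by a surrounding structure appears in numerical work
on cloaking; see Newman \cite{New}.

The paper is arranged as follows. The problem and the necessary condition are stated
in \S\,2. In \S\,3 we study potentials in water without bodies and prove the
approximation theorem. The main \S\,4 contains the construction of the potential
(\S\,4.1) and of the ring (\S\S\,4.2--4.4), and ends with the theorem (\S\,4.5).

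\section{Statement of the problem}

Points are written as $X=(\vec x,y)$, where $\vec x=(x_1,x_2)$ is horizontal and $y$
is measured upwards from the undisturbed free surface. Without bodies, water occupies
$L=\{-h<y<0\}$, where $0<h\le\infty$. At rest, the $k$th body occupies a bounded
domain $\widehat B_k$ meeting the plane $y=0$; the closures of these domains are
disjoint and do not touch the bottom. In the notation of \cite{KM2},
\[
 B_k=\widehat B_k\cap L,\qquad D_k=\widehat B_k\cap\{y=0\},\qquad
 S_k=\partial B_k\cap L
\]
are the immersed part, the waterplane and the wetted surface. The water domain
$W=L\setminus\bigcup\overline{B_k}$ is assumed to be connected and Lipschitz, and
$\vec n$ is the unit normal pointing out of it. The free surface is
$F=\{y=0\}\setminus\bigcup\overline{D_k}$.

\subsection{Time-harmonic problem}

Let $\rho_0$ be the density of water, $\rho_k\ge0$ the density of the $k$th body and
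$X_0^{(k)}=(\vec x_0^{(k)},y_0^{(k)})$ its centre of mass. Put
\[
 \vec D_0^{(k)}(X)=\vec D\big(X-X_0^{(k)}\big),\qquad
 \vec D(X)=\begin{pmatrix}1&0&x_2&0&0&-y\\0&1&-x_1&0&y&0\\0&0&0&1&-x_2&x_1
 \end{pmatrix}.
\]
The fields $\vec D_0^{(k)}\vec\tau$, $\vec\tau\in\RR^6$, form the space $\mathcal R$
of rigid velocity fields, which does not depend on $k$. If $\vec d_k^\tr$ denotes the
last row of $\vec D_0^{(k)}$, then the inertia and buoyancy matrices are\footnote{In
\cite{KM2} the first moments of $D_k$ enter $\vec K_0^{(k)}$ with the opposite sign.
All that follows holds with either choice.}
\begin{gather*}
 \vec E_0^{(k)}=\rho_0^{-1}\int_{\widehat B_k}\rho_k
 \big[\vec D_0^{(k)}\big]^\tr\vec D_0^{(k)}\D X,\\
 \vec K_0^{(k)}=\int_{D_k}\vec d_k\vec d_k^\tr\D\vec x
 +\operatorname{diag}(0,0,0,0,1,1)\int_{B_k}\big(y-y_0^{(k)}\big)\D X .
\end{gather*}
A body is said to \emph{float freely} if it satisfies the subsidiary conditions of
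stable equilibrium: its mass equals that of the displaced water, its centres of mass
and of buoyancy lie on one vertical, and the lower right $3\times3$ block of
$\vec K_0^{(k)}$ is positive definite.

Suppose that the velocity potential is $\varphi\cos\omega t$ and that the
displacements and rotation angles of the $k$th body form the vector
$\vec\chi^{(k)}\sin\omega t$. With $g$ the acceleration due to gravity, John's
equations become (see \cite[\S\,2]{KM2})
\begin{gather}
 \nabla^2\varphi=0\ \text{ in }W,\qquad
 \partial_y\varphi=g^{-1}\omega^2\varphi\ \text{ on }F,\qquad
 \partial_y\varphi=0\ \text{ on }y=-h,\label{water}\\
 \partial_{\vec n}\varphi=\omega\,\vec n^\tr\vec D_0^{(k)}\vec\chi^{(k)}
 \quad\text{on }S_k,\label{kin}\\
 \big(\omega^2\vec E_0^{(k)}-g\vec K_0^{(k)}\big)\vec\chi^{(k)}
 +\omega\int_{S_k}\varphi\,\big[\vec D_0^{(k)}\big]^\tr\vec n\D s=0,\label{dyn}
\end{gather}
where $k=1,\dots,N$. The bottom condition is omitted when $h=\infty$, and
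\eqref{water} and \eqref{kin} are understood in the usual weak sense.

\begin{definition}[{\cite[Definition 3.3]{KM2}}]
A \emph{mode trapped} at the frequency $\omega$ by $N$ freely floating bodies is a
non-trivial real solution
$(\varphi,\vec\chi^{(1)},\dots,\vec\chi^{(N)})\in H^1(W)\times\RR^{6N}$ of
\eqref{water}--\eqref{dyn}.
\end{definition}

\subsection{Admissible amplitudes}

\begin{definition}\label{adm}
A vector $\vec\chi\in\RR^6$ is \emph{admissible} for the $k$th body at the frequency
$\omega$ if
\[
 \vec\tau^\tr\big(\omega^2\vec E_0^{(k)}-g\vec K_0^{(k)}\big)\vec\chi=0
 \quad\text{whenever}\quad \vec n^\tr\vec D_0^{(k)}\vec\tau=0\ \text{ on }S_k .
\]
\end{definition}

Multiplying \eqref{dyn} by $\vec\tau^\tr$, we see that the amplitudes in every trapped
mode are admissible. For example, water exerts no torque about the axis of a vertical
circular cylinder, and so such a cylinder cannot perform pure yaw. The zero vector is
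always admissible. If no non-zero rigid field is tangent to $S_k$, then every vector
is admissible; this is the case for a rectangular box.

From now on the units of length and time are chosen so that $\omega=g=1$.

\section{On potentials that radiate no waves}

There are no bodies in this section. We write $\Delta$ for the Laplacian in $\vec x$,
and a hat over a function denotes its Fourier transform in $\vec x$, with dual
variable $\vec q$ and $q=|\vec q|$. Put
\[
 c(q,y)=\frac{\cosh q(y+h)}{\cosh qh},\qquad d(q)=q\tanh qh-1 ;
\]
for $h=\infty$ these are $\E{qy}$ and $q-1$. The function $d$ has exactly one positive
zero $\kappa$, which is simple.

\subsection{Sources on and below the free surface}

For $f\in L^2(\RR^2)$ with compact support, define $V[f]$ by
\begin{equation}\label{V}
 \widehat{V[f]}(\vec q,y)=\frac{q^2-\kappa^2}{d(q)}\,c(q,y)\,\hat f(\vec q).
\end{equation}
This function is harmonic in $L$ and satisfies the bottom condition. Moreover,
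\begin{equation}\label{Vbc}
 (\partial_y-1)V[f]\to-(\Delta+\kappa^2)f\quad\text{as }y\to-0
\end{equation}
in the sense of distributions. The multiplier in \eqref{V} has no pole. For
$q\ge1$ it is a symbol of order one, uniformly in $y$, and decays exponentially with
depth, so that the kernel of the high-frequency part of $V$ is smooth and rapidly
decreasing away from the origin. The low-frequency part belongs to $H^1(L)$, because
$\hat f$ is bounded and $\int c^2\D y\le C/q$. Hence $V[f]$ is smooth up to $y=0$
wherever $f$ is smooth, and it belongs to $H^1$ outside any neighbourhood of the
singular support of $f$. For the same reasons, if the support of $f$ lies in a fixed
bounded set and $R<R'$, then
\begin{equation}\label{Vest}
 \|V[f]\|_{L^2(L\cap\{|\vec x|<R\})}\le
 C\big(\|f\|_{L^2(\RR^2)}+\|f\|_{H^1(|\vec x|<R')}\big).
\end{equation}

For $Q\in L^2(L)$ with bounded support we put
$\widetilde Q(\vec q)=\int_{-h}^0\widehat Q(\vec q,y)\,c(q,y)\D y$.

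\begin{lemma}\label{solve}
Let $Q\in L^2(L)$ and $m\in L^2(\RR^2)$ have bounded supports, and let
$\hat m=\widetilde Q$ on the circle $q=\kappa$. Then there is $\Phi\in H^1(L)$
satisfying the bottom condition and such that
\[
 \nabla^2\Phi=Q\ \text{ in }L,\qquad (\partial_y-1)\Phi=m\ \text{ on }y=0,\qquad
 \widehat\Phi(\vec q,0)=\frac{\hat m-\widetilde Q}{d}.
\]
For supports in a fixed bounded set, $\Phi$ depends linearly and continuously on
$(Q,m)$.
\end{lemma}

\begin{proof}
Let $\Phi_1\in H^1(L)$ solve $\nabla^2\Phi_1=Q$ with the bottom condition and
$\Phi_1=0$ on $y=0$. For $h<\infty$ it exists by Poincar\'e's inequality. For
$h=\infty$ it is the Green potential of the half-space, which is $O(|X|^{-2})$.
Integration by parts in $y$ against $c(q,y)$ gives
$\partial_y\widehat\Phi_1(\vec q,0)=\widetilde Q$. The function $\hat m-\widetilde Q$
is square integrable, bounded near $q=0$ and smooth near $q=\kappa$, where it
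vanishes. Hence $(\hat m-\widetilde Q)\,c/d$ is the transform of a harmonic function
$\Phi_2\in H^1(L)$, and $\Phi=\Phi_1+\Phi_2$ has the required properties.
\end{proof}

\subsection{Approximation by ring sources}

By a \emph{cylinder} we mean a set $T=\{|\vec x|<R,\ -H<y<0\}$ with $H<h$. Another
cylinder is \emph{larger} than $T$ if both its radius and its depth are greater. A
\emph{regular solution} in $T$ is a harmonic function $\psi$ that is smooth up to the
top $y=0$ and satisfies $\partial_y\psi=\psi$ there. By the standard elliptic
estimates, its $C^2$-norm in a smaller cylinder is bounded by a multiple of its
$L^2(T)$-norm. The following reflection property is classical.

\begin{lemma}\label{refl}
A regular solution in $T$ has the form $(\partial_y+1)\Psi$, where $\Psi$ is harmonic
in $\{|\vec x|<R,\ |y|<H\}$ and odd in $y$. In particular, it is real-analytic up to
the top.
\end{lemma}

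\begin{proof}
The harmonic function $u=(\partial_y-1)\psi$ vanishes on the top, and so it has an odd
harmonic extension. Extend $\psi$ by solving $\partial_y\psi-\psi=u$ along the
verticals. Then $(\partial_y-1)\nabla^2\psi=0$, and so the extension is harmonic. Let
$\Psi$ be its odd part. The even part of $u$ is $\partial_y\Psi-(\psi-\Psi)$, and it
is equal to zero.
\end{proof}

Let $j_{0,1}$ be the first positive zero of the Bessel function $J_0$ and
$R_*=j_{0,1}/\kappa$. Put $b(\vec x)=J_0(\kappa|\vec x|)$ for $|\vec x|<R_*$, $b=0$
elsewhere, and $b_{\vec x'}=b(\cdot-\vec x')$. Since $(\Delta+\kappa^2)b$ is a uniform
measure on the circle $|\vec x|=R_*$, we have
\begin{equation}\label{bhat}
 (\kappa^2-q^2)\,\hat b=\beta J_0(R_*q),\qquad \beta=2\pi j_{0,1}J_1(j_{0,1})\ne0 .
\end{equation}
Thus $V[b]$ is the potential of a ring source of the kind used in \cite{MM97}.

\begin{proposition}\label{runge}
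Let $T$ be a cylinder of radius $R$, let $\mu\in L^2(T)$ and let $p(\vec x)$ be an
affine function. Put $\sigma(\vec x')=\int_T\mu\,V[b_{\vec x'}]\D X$. If $\sigma+p$
vanishes on a non-empty open subset of $\{|\vec x'|>R+R_*\}$, then $p=0$ and
$\int_T\mu\psi\D X=0$ for every regular solution $\psi$ in a cylinder larger than $T$.
\end{proposition}

\begin{proof}
Extend $\mu$ by zero, and let $Q$ be the mean of its horizontal translates by all
vectors of length $R_*$. Then $\widetilde Q=J_0(R_*q)\widetilde\mu$ vanishes for
$q=\kappa$. Let $\Phi$ be given by Lemma~\ref{solve} with this $Q$ and $m=0$. Since
$V[b]$ is even in $\vec x$, formulae \eqref{V} and \eqref{bhat} give
$\hat\sigma=-\beta\widetilde Q/d$, that is, $\sigma=\beta\Phi(\cdot,0)$. Hence
$\sigma\in L^2(\RR^2)$, and by Lemma~\ref{refl} this function is real-analytic for
$|\vec x'|>R+R_*$. Therefore $\sigma+p=0$ in the whole of this region, which forces
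$p=0$.

Now $\Phi$ has zero Cauchy data on $\{|\vec x|>R+R_*,\ y=0\}$. The support of $Q$ lies
in a closed cylinder whose complement in $L$ is connected, and so $\Phi$ vanishes in
this complement. For $\vec q\in\RR^2$ put
\[
 \Psi_{\vec q}=\E{\mathrm i\vec q\cdot\vec x}\,q^{-1}\sinh qy,\qquad
 \psi_{\vec q}=(\partial_y+1)\Psi_{\vec q}.
\]
The function $\psi_{\vec q}$ is harmonic and satisfies the same condition on $y=0$ as
$\Phi$. By Green's identity,
\[
 0=\int_LQ\,\psi_{\vec q}\D X=J_0(R_*q)\int_T\mu\,\psi_{\vec q}\D X .
\]
The last integral is an entire function of $\vec q$, and so it vanishes identically.
The Taylor coefficients of $\Psi_{\vec q}$ at $\vec q=0$ span all harmonic polynomials
odd in $y$, as is seen from their Cauchy data on $y=0$. Thus $\mu$ annihilates
$(\partial_y+1)\Psi$ for every such polynomial $\Psi$.

By Walsh's theorem \cite[\S\,2.6]{AG}, a function harmonic near a compact set with
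connected complement is a uniform limit on it of harmonic polynomials. We apply this
to the function $\Psi$ of Lemma~\ref{refl} on a slightly enlarged double of $T$ and
take the odd parts of the polynomials. They converge to $\Psi$ in
$C^1(\overline T)$, which completes the proof.
\end{proof}

\section{Trapped modes and the corresponding\\ trapping rings}

Throughout this section, the bodies $\widehat B_1,\dots,\widehat B_{N-1}$ and
admissible amplitudes $\vec\chi^{(1)},\dots,\vec\chi^{(N-1)}$ are given. We write
$W'$, $F'$ and $S'$ for the water domain, the free surface and the wetted surface in
the presence of these bodies alone.

\subsection{Velocity potentials of trapped modes}

Let $\mathcal N\subset L^2(S')$ be the finite-dimensional space spanned by the
functions equal to $\vec Z\cdot\vec n$, $\vec Z\in\mathcal R$, on one of the surfaces
$S_k$ and to zero on the others. Let $\Pi$ be the orthogonal projection onto
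$\mathcal N$. The \emph{data} of a potential $\varphi$ are
\[
 \mathsf D\varphi=\big(\partial_{\vec n}\varphi|_{S'},\ \Pi(\varphi|_{S'})\big)
 \in\mathcal H=L^2(S')\times\mathcal N .
\]
Admissibility means that
$\vec\tau^\tr(\vec E_0^{(k)}-\vec K_0^{(k)})\vec\chi^{(k)}$ depends only on the
function $\vec n^\tr\vec D_0^{(k)}\vec\tau$ on $S_k$. Hence there is
$z^\circ\in\mathcal H$ such that conditions \eqref{kin} and \eqref{dyn} for all $k<N$
are together equivalent to
\begin{equation}\label{target}
 \mathsf D\varphi=z^\circ .
\end{equation}
For $N=1$ we take $\mathcal H=\{0\}$.

Fix cylinders $T_1,T_2,T_3$, each larger than the preceding one, so that the given
bodies' immersed parts lie in a cylinder smaller than $T_1$. Then $W_3=W'\cap T_3$ is
a bounded connected Lipschitz domain.

\begin{lemma}\label{local}
There is a bounded linear map $z\mapsto\varphi_z$ from $\mathcal H$ to $H^1(W_3)$ such
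that $\varphi_z$ is harmonic, satisfies the free-surface condition on
$F'\cap\partial W_3$, and $\mathsf D\varphi_z=z$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the side and the base of $T_3$, and put
\[
 [\varphi,\psi]=\int_{W_3}\nabla\varphi\cdot\nabla\psi\D X
 -\int_{F'\cap\partial W_3}\varphi\psi\D\vec x .
\]
Consider the operator from $H^1(W_3)\times L^2(\Sigma)$ to
$H^1(W_3)^*\times\mathcal N$ given by
\[
 (\varphi,j)\mapsto\Big([\varphi,\cdot\,]-\int_\Sigma j\,(\cdot)\D s,\
 \Pi\varphi\Big).
\]
The form differs from the inner product of $H^1(W_3)$ by a compact one, and so the
range is closed and has finite codimension. If
$(\psi,u)\in H^1(W_3)\times\mathcal N$ annihilates the range, then $\psi=0$ on
$\Sigma$ and $[\varphi,\psi]+\int_{S'}\varphi u\D s=0$ for all $\varphi$. Thus $\psi$
is harmonic and has zero Cauchy data on $\Sigma$, whence $\psi=0$ and then $u=0$. So
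the operator is onto and has a bounded right inverse. For $z=(z_1,z_2)$ we apply this
inverse to the pair $\big(\int_{S'}z_1(\cdot)\D s,\ z_2\big)$.
\end{proof}

Let $\zeta$ be a smooth cut-off function equal to one in $T_2$, vanishing near
$\Sigma$ and outside $T_3$, and independent of $y$ near $y=0$. Put
\[
 Q_z=\nabla^2(\zeta\varphi_z),\qquad m_z=\int_{-h}^0Q_z\,c(\kappa,y)\D y ,
\]
where $Q_z$ is taken to be zero throughout $T_2$. These functions are smooth and
depend continuously on $z$. Let $\Phi_z$ correspond to them by Lemma~\ref{solve}; it
is smooth up to $y=0$.

We call a bounded open set $\Omega\subset\RR^2$ with smooth boundary
\emph{non-resonant} if $\kappa^2$ is not a Dirichlet eigenvalue of $-\Delta$ in it.
Fix a non-resonant disc $G_0=\{|\vec x|<R_0\}$ containing the closed projections of
$T_3$ and of the given bodies; $R_0$ may be taken arbitrarily large. For a
non-resonant $\Omega\supset G_0$, $z\in\mathcal H$ and $a\in C^\infty(\RR^2)$, let $f$
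be defined by
\begin{equation}\label{helm}
 (\Delta+\kappa^2)f=-m_z\ \text{ in }\Omega,\qquad f=a\ \text{ on }\partial\Omega,
 \qquad f=0\ \text{ outside }\overline\Omega .
\end{equation}
Our potential is
\begin{equation}\label{phi}
 \varphi=\zeta\varphi_z-\Phi_z+V[f].
\end{equation}
It is harmonic in $W'$, satisfies the bottom condition and belongs to $H^1$ outside
any neighbourhood of $\partial\Omega\times\{0\}$. By \eqref{Vbc},
\begin{equation}\label{source}
 (\partial_y-1)\varphi=-m_z-(\Delta+\kappa^2)f\quad\text{on }F',
\end{equation}
and the right-hand side is a distribution supported by $\partial\Omega$. Furthermore,
$V[f]-\Phi_z$ is a regular solution in $T_2$, and
\begin{equation}\label{data}
 \mathsf D\varphi=z+\mathsf D\big(V[f]-\Phi_z\big).
\end{equation}

Let $\mathcal P$ be the space of affine functions of $\vec x$ and $\mathcal Z$ the
space of rigid fields in the plane; both have dimension three. We associate with
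\eqref{phi} the functionals
\begin{align*}
 M_1(p)&=\int_{\RR^2}(m_z+\kappa^2f)\,p\D\vec x, && p\in\mathcal P,\\
 M_2(\vec Z^0)&=\int_\Omega\vec Z^0\cdot\nabla a\D\vec x
 =-\int_{\partial\Omega}a\,\vec Z^0\cdot\vec e\D s, && \vec Z^0\in\mathcal Z,
\end{align*}
where $\vec e$ is the inward unit normal to $\partial\Omega$. They will turn out to be
the limits of the forces and moments acting on a thin ring.

\begin{proposition}\label{family}
There exist a non-resonant domain $\Omega\supset G_0$ bounded by a single smooth
closed curve $\Gamma$, a number $\delta>0$ and an affine map $w\mapsto(z,a)$ defined
on $\mathcal P^*\times\mathcal Z^*$ with the following properties. The potential
\eqref{phi} satisfies \eqref{target} and $(M_1,M_2)=w$, and $a>0$ on $\Gamma$ whenever
$|w|\le\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finitely many conditions.} Take first $\Omega=G_0$ and
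$a=0$, and put $\mathsf Az=(\mathsf D\varphi,M_1)\in\mathcal H\times\mathcal P^*$. By
\eqref{data}, the first component is $z+\mathsf Cz$. The operator $\mathsf C$ is
compact, because by \eqref{Vest} the map $z\mapsto V[f]-\Phi_z$ is bounded into
$L^2(T_2)$, and hence into $C^2(\overline{T_1})$. So the range of $\mathsf A$ is
closed and the quotient $\mathcal X$ of $\mathcal H\times\mathcal P^*$ by it has a
finite dimension $I\ge3$. For $u\in L^2(\RR^2)$ with compact support outside
$\overline{G_0}$, let $\langle u\rangle\in\mathcal X$ be the class of
\[
 \Big(\mathsf DV[u],\ \ p\mapsto\kappa^2\int up\D\vec x\Big).
\]

We claim that for every non-zero linear functional on $\mathcal X$, the set of
$\vec x'$ at which it annihilates $\langle b_{\vec x'}\rangle$ is closed and nowhere
dense in $\{|\vec x'|>R_0+R_*\}$. A functional on $\mathcal X$ is a pair
$(z^*,p)\in\mathcal H^*\times\mathcal P$ annihilating the range of $\mathsf A$. By the
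elliptic estimates and the Hahn--Banach theorem, there is $\mu\in L^2(T_1)$ such that
$z^*(\mathsf D\psi)=\int_{T_1}\mu\psi\D X$ for all regular solutions
$\psi\in L^2(T_1)$. In view of \eqref{bhat}, the value of the functional at
$\langle b_{\vec x'}\rangle$ is $\sigma(\vec x')+\beta p(\vec x')$. If this continuous
function vanishes on an open set, Proposition~\ref{runge} shows that $p=0$ and that
$z^*(\mathsf Cz)=0$ for all $z$. Since also $z^*(z+\mathsf Cz)=0$, we get $z^*=0$,
and the claim follows.

\emph{Step 2: additional discs.} By the claim, we can choose successively points
$\vec x_1,\dots,\vec x_{I+1}$ so that the closed discs of radius $R_*$ centred at them
are disjoint from each other and from $\overline{G_0}$, the first $I$ of the vectors
$\langle b_{\vec x_i}\rangle$ form a basis of $\mathcal X$, and all coordinates of the
last one in this basis are non-zero. Then, for suitable signs $\epsilon_i=\pm1$, the
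vectors $\epsilon_i\langle b_{\vec x_i}\rangle$ have the following property:
\begin{equation}\label{pos}
 \text{the first $I$ form a basis in which the last has negative coordinates.}
\end{equation}
This property survives small perturbations and multiplication of the vectors by
positive numbers.

Since $J_0$ changes sign at $j_{0,1}$, we can take $R_i$ arbitrarily close to $R_*$
with $\epsilon_iJ_0(\kappa R_i)>0$. The disc $G_i=\{|\vec x-\vec x_i|<R_i\}$ is then
non-resonant. Put $u_i=J_0(\kappa|\vec x-\vec x_i|)/J_0(\kappa R_i)$ in $G_i$ and
$u_i=0$ outside; this is the solution of the homogeneous Helmholtz equation in $G_i$
equal to one on $\partial G_i$. As $R_i\to R_*$, we have
$|J_0(\kappa R_i)|\,u_i\to\epsilon_ib_{\vec x_i}$ in $L^2$. Fix the radii so that the
closed discs are still disjoint and the vectors $\langle u_i\rangle$ satisfy
\eqref{pos}. They span $\mathcal X$ and satisfy a linear relation with positive
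coefficients. Hence every element of $\mathcal X$ is their linear combination with
strictly positive coefficients.

\emph{Step 3: the union of the discs.} Put $\Omega_0=G_0\cup\dots\cup G_{I+1}$. Let
$a_0,\dots,a_{I+1}\ge0$ be a smooth partition of unity on $\RR^2$ with $a_i=1$ on
$G_i$. For $\Omega=\Omega_0$ each $a_i$ gives $M_2=0$. No non-zero
$\vec Z^0\in\mathcal Z$ is tangent to two circles with different centres, and so there
are three more smooth functions for which the functionals $M_2$ form a basis of
$\mathcal Z^*$. Let $\mathcal A$ be the finite-dimensional space spanned by all these
functions, and define
\[
 \mathsf F_\Omega:\mathcal H\times\mathcal A\to
 \mathcal H\times\mathcal P^*\times\mathcal Z^*,\qquad
 \mathsf F_\Omega(z,a)=(\mathsf D\varphi,M_1,M_2).
\]
For $\Omega=\Omega_0$ and $i\ge1$, adding $c_ia_i$ to $a$ adds $c_iu_i$ to $f$. Hence
$\mathsf F_{\Omega_0}$ is onto: we fix $M_2$ by the three additional functions, then
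the class of $(\mathsf D\varphi,M_1)$ in $\mathcal X$ by the numbers $c_i$, and then
$(\mathsf D\varphi,M_1)$ itself by $z$. In the same way Step~2 gives
\[
 \mathsf F_{\Omega_0}(z_*,a_*)=(z^\circ,0,0),\qquad
 a_*=a_0+\sum_{i=1}^{I+1}c_ia_i,\quad c_i>0,
\]
for some $z_*$. Note that $a_*$ has a positive lower bound on $\RR^2$.

\emph{Step 4: joining the discs.} Connect the discs by thin corridors along a tree of
disjoint arcs. This gives smooth simply connected domains
$\Omega_\varepsilon\supset\Omega_0$ lying in a fixed disc and such that the area of
$\Omega_\varepsilon\setminus\Omega_0$ tends to zero with $\varepsilon$.

We recall the standard proof that the Dirichlet resolvents converge. Suppose that
$\varepsilon\to0$ along a sequence, that $v_\varepsilon\in H_0^1(\Omega_\varepsilon)$
are bounded in $L^2$ and solve $(\Delta+\kappa^2)v_\varepsilon=\gamma_\varepsilon$,
and that $\gamma_\varepsilon\to\gamma$ weakly in $L^2(\RR^2)$. The functions
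$v_\varepsilon$, extended by zero, are bounded in $H^1(\RR^2)$ and so precompact in
$L^2$. Any limit point vanishes almost everywhere outside $\Omega_0$, and so it belongs
to $H^1_0(\Omega_0)$ and is the unique solution of $(\Delta+\kappa^2)v=\gamma$ there.
Thus $v_\varepsilon\to v$ in $L^2$. The case $\|v_\varepsilon\|_{L^2}=1$,
$\gamma_\varepsilon\to0$ is therefore impossible, which means that
$\Omega_\varepsilon$ is non-resonant for small $\varepsilon$ and the resolvents are
uniformly bounded. The same argument then shows that they converge in the operator
norm.

Applying this to $f-a$, we see that the solutions of \eqref{helm} for
$\Omega_\varepsilon$ and $\Omega_0$ differ by $o(1)$ in $L^2(\RR^2)$, uniformly for
bounded $(z,a)\in\mathcal H\times\mathcal A$. Their difference solves the homogeneous
Helmholtz equation in $G_0$, and so it is also small in $H^1$ on smaller discs. By
\eqref{Vest} and \eqref{data},
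$\mathsf F_{\Omega_\varepsilon}\to\mathsf F_{\Omega_0}$ in the operator norm.

Let $\mathsf R$ be a bounded right inverse of $\mathsf F_{\Omega_0}$. For small
$\varepsilon$, the operators
$\mathsf R_\varepsilon=\mathsf R(\mathsf F_{\Omega_\varepsilon}\mathsf R)^{-1}$ are
uniformly bounded right inverses of $\mathsf F_{\Omega_\varepsilon}$. Put
\[
 (z,a)=(z_*,a_*)+\mathsf R_\varepsilon
 \big[(z^\circ,w)-\mathsf F_{\Omega_\varepsilon}(z_*,a_*)\big].
\]
Then $\mathsf F_{\Omega_\varepsilon}(z,a)=(z^\circ,w)$. If $\varepsilon$ and $|w|$ are
small enough, $a$ is close to $a_*$ and so is positive on the fixed disc. We take
$\Omega=\Omega_\varepsilon$.
\end{proof}

From now on $\Gamma$ is fixed and $\varphi$ is the potential corresponding to some $w$
with $|w|\le\delta$. All estimates are uniform in $w$.

\subsection{Behaviour of the potential near the curve}

For $X$ close to $\Gamma$, let $s$ be the arc length of the nearest point of $\Gamma$,
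and let $t$ be the signed distance from $\vec x$ to $\Gamma$, positive in $\Omega$.
Put
\[
 r=(t^2+y^2)^{1/2},\qquad \ell=\log\frac1r,\qquad \xi=\frac t{r^2},\qquad
 \eta=-\frac y{r^2},\qquad \alpha(s)=\frac{a|_\Gamma}{\pi}>0 .
\]
Thus $\eta\ge0$ and $\xi^2+\eta^2=r^{-2}$. The gradients of $\xi$ and $\eta$ are
orthogonal and have length $r^{-2}$.

\begin{lemma}\label{asym}
As $r\to0$, we have
\begin{gather}
 \varphi=\alpha\xi+O(\ell),\qquad
 \nabla\varphi=\alpha\nabla\xi+O(\ell/r),\label{as1}\\
 \partial_y\varphi=\alpha\,\partial_y\xi+\alpha\xi+O\big(\ell|y|r^{-2}+\ell\big).
 \label{as2}
\end{gather}
\end{lemma}

\begin{proof}
Near $\Gamma$ the difference $\varphi-V[f]$ is smooth. For small $|y|$ the multiplier
in \eqref{V} equals $(q+1)\E{qy}+O((1+q)^{-1})$. Since $f$ is piecewise smooth, it
belongs to $H^{1/4}(\RR^2)$, and so $\hat f/(1+q)$ is integrable. The Poisson integral
$Pf$, whose multiplier is $\E{qy}$, is bounded. Hence $\varphi=\partial_yPf+O(1)$.

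Put $R=|X-(\vec x',0)|$. The Poisson kernel is $(2\pi)^{-1}\partial_yR^{-1}$, and so
Green's formula in $\Omega$ gives
\[
 \partial_yPf=-\frac1{2\pi}\int_\Omega f\,\Delta_{\vec x'}R^{-1}\D\vec x'
 =\frac1{2\pi}\int_\Gamma a(s')\,
 \frac{(\vec x-\vec x')\cdot\vec e(s')}{R^3}\D s'+O(\ell).
\]
Here the remainder consists of an area potential and a single-layer potential on
$\Gamma$, both with bounded densities. Measuring $s'$ from the nearest point, we have
for small $|s'|$
\[
 (\vec x-\vec x')\cdot\vec e(s')=t+O(s'^2),\qquad
 R^2=(r^2+s'^2)\big(1+O(r+|s'|)\big).
\]
So the last integrand is $\pi\alpha t\,(r^2+s'^2)^{-3/2}+O((r+|s'|)^{-1})$, and
integration yields the first formula \eqref{as1}.

Now fix $X$. Let $\varphi^0$ be the function obtained from $\alpha\xi$ by freezing
$\alpha$ at the nearest point and replacing $\Gamma$ by its tangent there. It is
harmonic, and $\partial_y\varphi^0=0$ on $y=0$. In the part of $L$ within the distance
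$r/2$ from $X$, we have $\varphi^0=\alpha\xi+O(1)$, and so
$\varphi-\varphi^0=O(\ell)$. This difference is harmonic and satisfies
$(\partial_y-1)(\varphi-\varphi^0)=\varphi^0$ on $y=0$, where the derivatives of
$\varphi^0$ of order $j$ are $O(r^{-1-j})$. After dilation by $1/r$, the interior and
boundary Schauder estimates give
\begin{equation}\label{schauder}
 \nabla^j(\varphi-\varphi^0)(X)=O(\ell r^{-j}),\qquad j=1,2 .
\end{equation}
The case $j=1$ is the second formula \eqref{as1}.

Finally, put $u=\partial_y\varphi-\varphi-\alpha\,\partial_y\xi$. It suffices to show
that $u=O(\ell|y|r^{-2})$. For $|y|\ge|t|$ this follows from \eqref{as1}. For
$|y|<|t|$ we use the facts that $u=0$ on $y=0$ and that $\partial_yu=O(\ell r^{-2})$
by \eqref{schauder}. We integrate along the vertical segment from the free surface to
$X$, on which the distance to $\Gamma$ is comparable with $r$.
\end{proof}

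\subsection{Stream surfaces enclosing the curve}

Let $\vec U$ range over a bounded subset of $\mathcal R$. We show that
\[
 \Lambda=\eta+\ell
\]
is almost constant on those streamlines of the relative velocity
$\vec v=\nabla\varphi-\vec U$ that pass close to $\Gamma$. Since $\Lambda\le2/r$, the
set where $\Lambda$ is large is contained in a thin tube around $\Gamma$.

\begin{proposition}\label{ring}
For every sufficiently large $\lambda$ there is a solid ring $B\subset W'$, with
wetted surface $S$ and waterplane $D$, that has the following properties.

{\rm(i)} The surface $S$ is a smooth annulus meeting $y=0$ transversally along two
closed curves, which bound the neighbourhood $D$ of $\Gamma$. The domain
$W'\setminus\overline B$ is Lipschitz and is diffeomorphic to $W'$.

{\rm(ii)} $\partial_{\vec n}\varphi=\vec U\cdot\vec n$ on $S$.

{\rm(iii)} $\{\Lambda>\lambda+C\sqrt\lambda\}\cap L\subset B\subset
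\{\Lambda>\lambda-C\sqrt\lambda\}$, where $C$ is independent of $\lambda$, $w$ and
$\vec U$.

{\rm(iv)} For fixed $\lambda$, the surface $S$ depends continuously on $(w,\vec U)$ in
the $C^1$ sense.
\end{proposition}

\begin{proof}
Formulae \eqref{as1} and \eqref{as2} for the gradient remain true for $\vec v$,
because $\vec U$ is bounded. We have $\partial_t\eta=O(|y|r^{-3})$ and
$\partial_y\eta=-r^{-2}+2y^2r^{-4}$. Hence
\[
 \vec v\cdot\nabla\xi=\alpha r^{-4}\big(1+O(r\ell)\big),\qquad
 \vec v\cdot\nabla\eta=-\alpha tr^{-4}+O\big(\ell|y|r^{-4}+\ell r^{-2}\big).
\]
For small $r$ the first expression is positive, and so $\xi$ can be taken as the
parameter on a streamline. Then
\begin{equation}\label{ode}
 \frac{\mathrm d\eta}{\mathrm d\xi}=-r^2\xi+O\big((1+\eta)\,\ell r^2\big),\qquad
 \frac{\mathrm d\ell}{\mathrm d\xi}
 =r^2\Big(\xi+\eta\frac{\mathrm d\eta}{\mathrm d\xi}\Big).
\end{equation}
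The terms $r^2\xi$ cancel in the sum. Using $\mathrm d\eta/\mathrm d\xi=O(r\ell)$,
$1+\eta\le\Lambda$, $\ell\le r^{-1/2}$ and $3/r\ge\Lambda+|\xi|$, we obtain
\[
 \Big|\frac{\mathrm d\Lambda}{\mathrm d\xi}\Big|\le C(1+\eta)\,\ell r^2
 \le\frac{C\Lambda}{(\Lambda+|\xi|)^{3/2}} .
\]

Consider the streamline through a point at which $\Lambda=\Lambda_1$ is large. As long
as $\Lambda_1/2\le\Lambda\le2\Lambda_1$, the integral of the right-hand side with
respect to $\xi$ is at most $C\sqrt{\Lambda_1}$. Therefore these bounds are never
reached, and
\begin{equation}\label{inv}
 |\Lambda-\Lambda_1|\le C\sqrt{\Lambda_1}
\end{equation}
for as long as the streamline stays in $y\le0$. In particular, it keeps away from
$\Gamma$ and $|\xi|\le\E\Lambda$ is bounded. Since $\vec v\cdot\nabla\xi$ has a
positive lower bound, the streamline reaches $y=0$ in both directions. On this plane
\eqref{ode} reads $\mathrm d\eta/\mathrm d\xi=-t+O(\ell t^2)$. So the streamline is an
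arc that enters $L$ at a point with $t<0$ and leaves it at a point with $t>0$, both
times transversally.

Fix a large $\lambda_0$. For $s\in\Gamma$, $\lambda>\lambda_0$ and $0\le\theta\le1$,
take the arc entering at the point with coordinates $s$ and $t=-\E{-\lambda}$, where
$\Lambda=\lambda$. Let $\mathcal G(s,\lambda,\theta)$ be the point reached after the
fraction $\theta$ of the time of travel along this arc. By transversality and the
uniqueness and smooth dependence of trajectories, $\mathcal G$ is a diffeomorphism of
$\Gamma\times(\lambda_0,\infty)\times[0,1]$ onto a relatively open subset of
$\{y\le0\}\setminus\Gamma$. By \eqref{inv}, its image contains all points with
$\Lambda>2\lambda_0$.

For large $\lambda$ we put
\[
 B=\mathcal G\big(\Gamma\times(\lambda,\infty)\times(0,1)\big),\qquad
 S=\mathcal G\big(\Gamma\times\{\lambda\}\times(0,1)\big),
\]
and let $D$ be the union of $\Gamma$ and
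$\mathcal G(\Gamma\times(\lambda,\infty)\times\{0,1\})$. Then (iii) follows from
\eqref{inv}, and it shows that $\partial B=\overline S\cup D$. Assertion (ii) holds
because $S$ consists of streamlines, and (iv) is the continuous dependence of
trajectories on parameters. The surface $S$ is transversal to $y=0$ because the arcs
are. Finally, stretching $(\lambda_0,\lambda)$ onto $(\lambda_0,\infty)$ by a map that
is the identity near $\lambda_0$, we get a diffeomorphism of $W'\setminus\overline B$
onto $W'$.
\end{proof}

By (iii), we have $r=O(1/\lambda)$ in $B$. Thus the draught, the volume $|B|$ and the
area $|D|$ tend to zero as $\lambda\to\infty$.

\subsection{Forces acting on a thin ring}

The vertical component of $\vec Z\in\mathcal R$ is an affine function $p(\vec x)$, and
the horizontal component is a plane rigid field minus $y\nabla p$. Hence
\begin{equation}\label{split}
 \vec Z=\nabla Y+\vec Z',\qquad Y=(1+y)\,p(\vec x),\qquad
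 \vec Z'=\vec Z^0(\vec x)-2y\nabla p ,
\end{equation}
with a unique $\vec Z^0\in\mathcal Z$. The map $\vec Z\mapsto(p,\vec Z^0)$ is an
isomorphism of $\mathcal R$ onto $\mathcal P\times\mathcal Z$, and so we may regard
$w$ as the functional $w(\vec Z)=M_1(p)+M_2(\vec Z^0)$ on $\mathcal R$.

\begin{proposition}\label{force}
For every $\vec Z\in\mathcal R$,
\[
 \int_S\varphi\,\vec Z\cdot\vec n\D s\to w(\vec Z)\quad\text{as }\lambda\to\infty,
\]
uniformly in $w$ and $\vec U$.
\end{proposition}

\begin{proof}
The function $Y$ is harmonic, and $Y=\partial_yY=p$ on $y=0$. We apply Green's
identity in $B$ to $Y$ and $\varphi(\vec x,y-\varepsilon)$, recalling that $\vec n$
points into $B$, and let $\varepsilon\to+0$. The distribution \eqref{source} is
supported by $\Gamma\subset D$, and so we obtain
\[
 \int_S(\varphi\,\partial_{\vec n}Y-Y\partial_{\vec n}\varphi)\D s
 =\big\langle m_z+(\Delta+\kappa^2)f,\ p\big\rangle=M_1(p).
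\]
By Proposition~\ref{ring}\,(ii) and the divergence theorem,
\[
 \int_SY\partial_{\vec n}\varphi\D s=\int_SY\,\vec U\cdot\vec n\D s=O(|B|+|D|).
\]
Hence $\int_S\varphi\,\partial_{\vec n}Y\D s\to M_1(p)$.

The field $\vec Z'$ is horizontal and solenoidal, and so
\[
 \int_S\varphi\,\vec Z'\cdot\vec n\D s
 =-\lim_{\varepsilon\to+0}\int_{B\cap\{y<-\varepsilon\}}
 \vec Z'\cdot\nabla\varphi\D X .
\]
The volume element is $(1+O(r))\D s\D t\D y$, and by \eqref{as1}
\[
 \vec Z'\cdot\nabla\varphi=\alpha\,(\vec Z^0\cdot\vec e)\,\partial_t\xi+O(\ell/r),
\]
where $\vec Z^0\cdot\vec e$ is evaluated on $\Gamma$. The integral of $\ell/r$ over
$B$ tends to zero. It remains to integrate $\partial_t\xi$ over the cross-section
$B_s$ of $B$ for fixed $s$.

We compare $B_s$ with the set $\{\eta>\lambda\}$. In the $(t,y)$-plane this is the
disc of diameter $1/\lambda$ touching the free surface at the origin. By
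Proposition~\ref{ring}\,(iii), for large $\lambda$ the symmetric difference of the two
sets is contained in
\[
 \big\{|\eta-\lambda|\le2C\sqrt\lambda\big\}\cup
 \big\{0<\eta<\lambda,\ |\xi|>\lambda^2\big\}.
\]
Indeed, a point of $B_s$ with $\eta<\lambda-2C\sqrt\lambda$ has $\ell>C\sqrt\lambda$.
Since
\[
 |\partial_t\xi|\D t\D y\le r^{-2}\D t\D y=\frac{\mathrm d\xi\D\eta}{\xi^2+\eta^2},
\]
the symmetric difference contributes $O(\lambda^{-1/2})$. On the boundary of the disc
at the depth $|y|=\theta/\lambda$, $0<\theta<1$, we have
$\xi=\pm\lambda\sqrt{(1-\theta)/\theta}$. Integrating first in $t$, we find that the
disc contributes, in the limit $\varepsilon\to+0$,
\[
 2\int_0^1\sqrt{(1-\theta)/\theta}\D\theta=\pi .
\]
Thus $\int_S\varphi\,\vec Z'\cdot\vec n\D s\to
-\pi\int_\Gamma\alpha\,\vec Z^0\cdot\vec e\D s=M_2(\vec Z^0)$. In view of
\eqref{split}, the proof is complete.
\end{proof}

\subsection{Trapping structures with prescribed bodies and motions}

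\begin{theorem}\label{main}
Let $0<h\le\infty$, $\omega>0$ and $N\ge1$. Let
$\widehat B_1,\dots,\widehat B_{N-1}$ be arbitrary freely floating bodies (none if
$N=1$), and let $\vec\chi^{(1)},\dots,\vec\chi^{(N)}\in\RR^6$. The following
assertions are equivalent.

{\rm(a)} For every $k<N$, the vector $\vec\chi^{(k)}$ is admissible for $\widehat B_k$
at the frequency $\omega$.

{\rm(b)} There is a freely floating body $\widehat B_N$ such that the $N$ bodies trap
a mode $(\varphi,\vec\chi^{(1)},\dots,\vec\chi^{(N)})$ of frequency $\omega$ with
$\varphi\not\equiv0$.

Moreover, $\widehat B_N$ can be chosen as a ring with a smooth connected wetted
surface that surrounds the given bodies at an arbitrarily large distance and has
arbitrarily small draught and volume. If the water domain is simply connected without
the ring, it remains so with it.
\end{theorem}

\begin{proof}
That (b) implies (a) was shown in \S\,2.2. Let (a) hold, and let $\Gamma$, $\delta$
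and the potentials $\varphi$ be those of Proposition~\ref{family}. We have to satisfy
the six equations of motion of the ring. Its centre of mass is also unknown, because
it enters the velocity field of the ring and hence affects its shape.

Let $\mathcal B$ be a closed ball in $\RR^3$ containing $\Gamma$ in its interior. For
$|w|\le\delta$ and $X_0\in\mathcal B$ put
\[
 \vec U=\vec D(X-X_0)\,\vec\chi^{(N)},
\]
and let $B$, $S$ and $D$ be given by Proposition~\ref{ring}. Complete $B$ above the
water by a thin layer over $D$ with vertical sides. Give the resulting body the
density $\rho_0$ in $B$ and zero above it. Let $\vec E$ and $\vec K$ be calculated for
this body by the formulae of \S\,2.1, with $X_0$ in place of the centre of mass. Both
matrices are $O(|B|+|D|)$. Define $\mathcal E\in\mathcal R^*$ by
\[
 \mathcal E(\vec Z)=\vec\tau^\tr(\vec E-\vec K)\vec\chi^{(N)}
 +\int_S\varphi\,\vec Z\cdot\vec n\D s,\qquad \vec Z=\vec D(X-X_0)\,\vec\tau .
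\]
By Proposition~\ref{force}, $\mathcal E-w\to0$ as $\lambda\to\infty$, uniformly in
$(w,X_0)$. Let $X_B$ be the centroid of $B$. For every sufficiently large $\lambda$,
\[
 (w,X_0)\mapsto(w-\mathcal E,\ X_B)
\]
maps the compact convex set $\{|w|\le\delta\}\times\mathcal B$ into itself, and it is
continuous by Proposition~\ref{ring}\,(iv). By Brouwer's theorem it has a fixed point.
We take the corresponding body as $\widehat B_N$.

At the fixed point, $X_0=X_B$ is both the centre of mass and the centre of buoyancy,
and the mass of the body is that of the displaced water. Since
$\int_B(y-y_0)\D X=0$, the lower right block of $\vec K$ is the Gram matrix of three
linearly independent affine functions on $D$, and so is positive definite. Thus
$\widehat B_N$ floats freely.

The curve $\Gamma$ lies at a positive distance from $W=W'\setminus\overline B$. Hence
$\varphi\in H^1(W)$ and relations \eqref{water} hold. For $k<N$, conditions
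\eqref{kin} and \eqref{dyn} follow from \eqref{target}. For $k=N$, they are
Proposition~\ref{ring}\,(ii) and the equality $\mathcal E=0$. By \eqref{as1}, the
harmonic function $\varphi$ is not identically zero in $W'$, and so neither is it in
$W$. The remaining assertions follow from Proposition~\ref{ring}, since $R_0$ and then
$\lambda$ can be taken arbitrarily large.
\end{proof}

\begin{corollary}\label{all}
For every depth, every $\omega>0$, every $N\ge1$ and all
$\vec\chi^{(1)},\dots,\vec\chi^{(N)}\in\RR^6$, there are $N$ freely floating bodies,
each with a connected immersed part, that trap a mode of frequency $\omega$ with these
amplitudes. The water domain is simply connected.
\end{corollary}

\begin{proof}
As the first $N-1$ bodies take disjoint rectangular boxes with the density $\rho_0$
below the waterline and zero above it. They float freely, and all amplitudes are
admissible for them.
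\end{proof}

\begin{remark}
Vanishing density is allowed in \cite{KM2}, but it can be avoided. Let $A$ be the part
of the body above the water, and let $P$ be the polynomial of degree at most two for
which $1_A-P1_B$ is orthogonal to all such polynomials. Adding a small positive
multiple of this function to the density makes it positive everywhere and does not
change the mass, the centre of mass, $\vec E$ or $\vec K$.
\end{remark}

\begin{remark}
The given bodies enter the proof only through $W'$ and the element $z^\circ$ in
\eqref{target}. Hence some of them may be totally submerged or held fixed. In
particular, taking $z^\circ=0$ and $\vec\chi^{(N)}=0$, we see that every bounded fixed
obstacle that does not touch the bottom and leaves a connected Lipschitz water domain
is a part of a fixed trapping structure at any prescribed frequency.
\end{remark}

\section{Conclusion}

Any finite collection of freely floating bodies becomes a trapping structure, at any
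prescribed frequency and in water of any depth, after one thin floating ring is placed
around it. The bodies and the ring can be made to perform any prescribed combination
of surge, sway, heave, roll, pitch and yaw, subject only to the necessary condition of
Definition~\ref{adm}. Consequently, no uniqueness theorem for the coupled problem can
survive the addition of an arbitrary body of small draught and volume.

Unlike the structures in \cite{KM2}, ours are not given by explicit formulae. The ring
encloses a part of the free surface, which it meets at very small angles. The modes
are real, as in \cite{KM2}, and so all motions are in phase or in antiphase.
Prescribing independent phases, or several frequencies at once, would require one
surface to be tangent to two or more velocity fields, and our method does not achieve
this.

\end{document}
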